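\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cur}{\mathcal{R}}
\newcommand{\s}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\grad}{\operatorname{\mathsf{grad}}}
\newcommand{\trace}{\operatorname{\mathsf{trace}}}
\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\Hol}{\mathit{Hol}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{remark}[de]{Remark}
\newtheorem{example}[de]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{proposition}[de]{Proposition}
\newtheorem{theorem}[de]{Theorem}

\title{Conformal holonomy with an invariant isotropic plane:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Leistner's theorem that totally isotropic planes invariant under a Lorentzian conformal holonomy group correspond to local metrics with a recurrent lightlike vector field and totally isotropic Ricci tensor. The metric is found by differentiating one tractor once and applying the Poincar\'e lemma along a foliation. The same argument works in every signature and for invariant isotropic subspaces of every dimension. Two examples built from pp-waves show in which sense the correspondence is local.
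\end{abstract}

\section{Introduction}

Subspaces which are invariant under the holonomy of the conformal tractor connection single out special metrics in the conformal class. Invariant lines lead to Einstein metrics \cite{BEG}, and non-degenerate invariant subspaces to products of Einstein metrics \cite{Arm,Ltn}. In Lorentzian signature there is one further basic case, that of a totally isotropic plane. It is described by the main theorem of \cite{Lei}, for which we give a new proof.

\begin{theorem}[Leistner]\label{main}
Let $(M,c)$ be a connected conformal manifold of Lorentzian signature and dimension $n\ge 3$.
\begin{enumerate}
\item If $c$ contains a metric with a recurrent lightlike vector field and totally isotropic Ricci tensor, then the conformal holonomy group $\Hol(M,c)$ has a $2$-dimensional totally isotropic invariant subspace.
\item Conversely, if $\Hol(M,c)$ has such a subspace, then $c$ contains such a metric on a neighbourhood of each point of an open and dense set $M_0\subset M$.
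\end{enumerate}
\end{theorem}

These are the two implications established in \cite[Section 7]{Lei}. The set $M_0$ enters there through an assumption on the rank of a bundle, and it is explicit in the later accounts \cite{LN,Lis}. This formulation loses nothing: we shall see that the second part is false with $M_0=M$, and that the first is false if one only assumes unrelated local metrics around all points.

The known proofs of the second part go as follows. In \cite{Lei} the invariant plane is used to define a lightlike line field, whose orthogonal distribution is shown to be integrable by means of a frame. A first conformal change makes the second fundamental form of the leaves trace-free. Second tractor derivatives then produce a form which is closed along the leaves, and a second conformal change makes the line field parallel. Leistner and Nurowski \cite{LN} take the same route in arbitrary signature.\footnote{The arXiv version of \cite{LN} concludes after the first conformal change, but that normalisation does not suffice. For $e^{2y_1}(2\,du\,dv+\sum dy_i^2)$ the hypersurfaces $u=\mathrm{const}$ have vanishing second fundamental form, whereas $\partial_v$ is not recurrent.} Lischewski \cite{Lis} treats isotropic subspaces of any dimension, again with two successive conformal changes.

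Our proof needs no adapted frame, no second fundamental form, no second tractor derivative and only one conformal change. Instead of normalising the tractors of the invariant bundle whose first component is $0$, we look at those whose first component is $1$. One identity, equation (\ref{key}), holds for all of these, and it yields both the foliation and the conformal factor. For an invariant \emph{line} this identity is the one by which a recurrent tractor is rescaled to a parallel one in \cite[Section 2]{Lei}. The new observation is that it persists modulo the isotropic distribution, and that no preparation is needed to use it. The distribution itself, the easy implication, and the idea of integrating along leaves come from \cite{Lei,LN,Lis}. We prove everything that we need from these papers.

Section 2 lists the standard tractor formulae, and Section 3 contains two facts about isotropic Ricci tensors. Theorem \ref{main} is proved in Section 4, together with its extensions from \cite{LN,Lis}. The examples in Section 5 are not used in the proof.

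\section{Conformal structures and tractors}

Let $(M,c)$ be a connected conformal manifold of dimension $n\ge3$ and of any signature. All objects are smooth. For $h\in c$ we write $\nabla$, $\cur$ and $S$ for the Levi-Civita connection, the curvature and the scalar curvature, and we set $Y^\flat=h(Y,\cdot)$. The Ricci tensor $\Ric$ and the Schouten tensor
\[
P=\frac1{n-2}\Big(\Ric-\frac{S}{2(n-1)}\,\mathrm{Id}\Big),\qquad \trace P=\frac{S}{2(n-1)},
\]
are regarded as self-adjoint endomorphisms of $TM$.

\paragraph{The tractor connection.} We use the following description from \cite{BEG}. A metric $h\in c$ identifies the tractor bundle $\T$ with $\rr\oplus TM\oplus\rr$. The tractor metric and the tractor connection are then
\begin{align}
\big\langle(\s,Y,\rho),(\s',Y',\rho')\big\rangle&=\s\rho'+\rho\s'+h(Y,Y'),\nonumber\\
D_U(\s,Y,\rho)&=\big(U(\s)-h(U,Y),\ \nabla_UY+\rho U+\s P(U),\ U(\rho)-h(P(U),Y)\big).\label{conn}
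\end{align}
With respect to $\tilde h=e^{2\vf}h$ the tractor $(\s,Y,\rho)$ has the components
\begin{equation}\label{change}
\Big(e^{\vf}\s,\ \ e^{-\vf}(Y+\s\grad\vf),\ \ e^{-\vf}\big(\rho-d\vf(Y)-\tfrac12\s\, d\vf(\grad\vf)\big)\Big).
\end{equation}

\paragraph{Holonomy.} The group $\Hol(M,c)$ is the holonomy group of $D$. As for any connection, parallel transport identifies its invariant subspaces with the \emph{parallel} sub-bundles of $\T$, that is, those whose sections are preserved by every $D_U$. Since $D$ is metric, totally isotropic subspaces correspond to totally isotropic sub-bundles.

\section{Metrics with totally isotropic Ricci tensor}

The Ricci tensor is called \emph{totally isotropic} if its image is totally isotropic. A self-adjoint endomorphism $A$ with totally isotropic image satisfies $h(A^2U,V)=h(AU,AV)=0$, so $A^2=0$ and $\trace A=0$. Thus, if either $\Ric$ or $P$ takes values in a totally isotropic distribution $\cN$, then $S=0$ and $\Ric=(n-2)P$. Consequently
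\begin{equation}\label{ricp}
\Ric(TM)\subset\cN\iff P(TM)\subset\cN .
\end{equation}

A nowhere vanishing vector field $X$ is \emph{recurrent} if the line bundle $\rr X$ is parallel. The following is a form of a result in \cite[Section 5]{Lei}.

\begin{lemma}\label{lorentz}
Let $X$ be a recurrent lightlike vector field of a Lorentzian metric $h$. Then $\Ric$ is totally isotropic if and only if $\Ric(TM)\subset\rr X$.
\end{lemma}

\begin{proof}
Only the forward implication needs an argument. The map $U\mapsto\cur(U,X)X$ takes values in $\rr X$ and annihilates $X$, so its trace $h(\Ric(X),X)$ is zero. In Lorentzian signature an isotropic vector orthogonal to $X$ is a multiple of $X$. Hence $\Ric(X)\in\rr X$, and $\Ric^2=0$ forces $\Ric(X)=0$. Now every $\Ric(U)$ is isotropic and orthogonal to $X$, so it lies in $\rr X$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The signature is arbitrary until we return to Theorem \ref{main}. A metric $h\in c$ and a totally isotropic distribution $\cN\subset TM$ define the totally isotropic sub-bundle
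\[
\cH^h_\cN:=\{(\s,X,0)\mid \s\in\rr,\ X\in\cN\}\subset\T ,
\]
where components are taken with respect to $h$. We begin with the easy half of the correspondence, compare \cite[Lemma 1]{LN}.

\begin{proposition}\label{easy}
The bundle $\cH^h_\cN$ is parallel if and only if $\cN$ is parallel for $h$ and contains the image of $\Ric$.
\end{proposition}

\begin{proof}
For a section $X$ of $\cN$, formula (\ref{conn}) gives
\[
D_U(1,0,0)=(0,P(U),0),\qquad D_U(0,X,0)=\big(-h(U,X),\ \nabla_UX,\ -h(P(U),X)\big).
\]
These lie in $\cH^h_\cN$ for all $U$ and $X$ precisely if $P(U)\in\cN$ and $\nabla_UX\in\cN$ for all $U$ and $X$. Now use (\ref{ricp}).
\end{proof}

The other half says that, on a dense set, all parallel isotropic bundles are locally of this form.

\begin{theorem}\label{hard}
Let $\cH\subset\T$ be parallel and totally isotropic of rank $k\ge1$. The set $M_0$ of points at which $\cH$ contains a tractor with non-zero first component is open and dense. Near each point of $M_0$ we have $\cH=\cH^{\tilde h}_\cN$ for a metric $\tilde h\in c$ and a totally isotropic distribution $\cN$ of rank $k-1$.
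\end{theorem}

\begin{proof}
Fix $h\in c$. Clearly $M_0$ is open. Suppose that, over some non-empty open set, all sections $(\s,Y,\rho)$ of $\cH$ have $\s=0$. Their derivatives are again sections of $\cH$. So the first component of (\ref{conn}) shows that all sections have $Y=0$, and then the second shows that all have $\rho=0$. This contradicts $k\ge1$, so $M_0$ is dense.

Near a point of $M_0$, choose a section $s=(1,Y,\rho)$ of $\cH$ and put
\[
\cN:=\{X\in TM\mid (0,X,\tau)\in\cH\text{ for some }\tau\}.
\]
The tractors in $\cH$ with first component zero form a bundle of rank $k-1$. It does not contain $(0,0,1)$, which is not orthogonal to $s$. Therefore it projects isomorphically onto $\cN$, and $\cN$ is a smooth, totally isotropic distribution of rank $k-1$. By (\ref{change}) it does not depend on $h$.

The tractor $D_Us+h(U,Y)s$ lies in $\cH$ and has first component zero. By (\ref{conn}) this means that
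\begin{equation}\label{key}
\nabla_UY+\rho U+P(U)+h(U,Y)Y\ \in\ \cN .
\end{equation}
Take $U,V\in\cN^\bot$ and pair (\ref{key}) with $V$. The result is zero, and the last three terms are symmetric in $U$ and $V$. Hence so is $h(\nabla_UY,V)$, that is,
\begin{equation}\label{closed}
dY^\flat(U,V)=0\qquad\text{for all }U,V\in\cN^\bot .
\end{equation}

We were free to add any section $(0,X,\tau)$ of $\cH$ to $s$, so (\ref{closed}) also holds for $Y+X$, where $X$ is any section of $\cN$. Subtracting, we get $0=dX^\flat(U,V)=-h(X,[U,V])$ for all sections $U,V$ of $\cN^\bot$. Thus $\cN^\bot$ is integrable, and (\ref{closed}) says that $Y^\flat$ is closed on its leaves. The Poincar\'e lemma, applied in a foliation chart with the transverse coordinates as parameters, gives a smooth local function $\vf$ with $Y^\flat+d\vf=0$ on $\cN^\bot$. In other words,
\[
Y+\grad\vf\ \in\ \cN .
\]

Now pass to $\tilde h=e^{2\vf}h$. By (\ref{change}) the middle component of $s$ then lies in $\cN$. Subtracting a suitable $(0,X,\tau)\in\cH$ and dividing by $e^\vf$, we find a tractor $(1,0,\tilde\rho)$ in $\cH$. It is isotropic, so $\tilde\rho=0$. Every element of $\cH$ is orthogonal to $(1,0,0)$ and hence has last component zero. Therefore $\cH=\cH^{\tilde h}_\cN$.
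\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h\in c$ have a recurrent lightlike vector field $X$ and totally isotropic Ricci tensor. By Lemma \ref{lorentz} and Proposition \ref{easy}, the isotropic plane bundle $\cH^h_{\rr X}$ is parallel. This proves the first part.

Conversely, an invariant totally isotropic plane defines a parallel bundle $\cH$ of rank $2$. By Theorem \ref{hard} and Proposition \ref{easy}, near each point of $M_0$ there is a metric in $c$ with a parallel lightlike line bundle $\cN$ containing the image of its Ricci tensor. This Ricci tensor is totally isotropic, and any nowhere vanishing local section of $\cN$ is recurrent.
\end{proof}

For general $k$ and signature, Proposition \ref{easy} and Theorem \ref{hard} give the correspondences of \cite[Theorem 1]{Lis} and, for $k=2$, of \cite{LN}.

\begin{remark}\label{glue}
Suppose that a lightlike line bundle $\cN=\rr X$ is parallel for both $h$ and $\tilde h=e^{2\vf}h$. Comparing the two Levi-Civita connections gives
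\[
d\vf(X)U-h(U,X)\grad\vf\in\cN\qquad\text{for all }U.
\]
Taking $U\in\cN^\bot\setminus\cN$ we get $d\vf(X)=0$, and hence $\grad\vf\in\cN$. Then $\cH^{\tilde h}_\cN=\cH^h_\cN$ by (\ref{change}). So the first part of Theorem \ref{main} remains true for metrics defined only locally, provided that their recurrent vector fields span the same line bundle. The metrics which we constructed on $M_0$ have this property.
\end{remark}

\section{Two examples built from pp-waves}

We show that Theorem \ref{main} cannot be turned into an equivalence with the condition that \emph{every} point has a neighbourhood with a metric of the required type. Let $n\ge4$, let $(u,v,y)$ be coordinates on $\rr\times\rr\times\rr^{n-2}$, and put
\[
h_0=2\,du\,dv+|dy|^2,\qquad F(u,y)=\chi(u)\,e^{-|y|^2},
\]
where $\chi$ is smooth, positive on $(-1,1)$ and zero elsewhere. For the pp-wave $h_0+F\,du^2$ the lightlike vector field $\partial_v$ is parallel, and $\Ric$ takes values in $\rr\partial_v$.

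\begin{lemma}\label{unique}
Let $\tilde h$ be conformal to $h_0+F\,du^2$ near a point with $|u|<1$ and $y\neq0$. If $\tilde h$ has a recurrent lightlike vector field $X$ and totally isotropic Ricci tensor, then $X\in\rr\partial_v$ at this point.
\end{lemma}

\begin{proof}
The curvature endomorphisms of $\tilde h$ preserve $\rr X$. As $\tilde P$ takes values in $\rr X$, so do those of the Weyl tensor $W$, which is conformally invariant. For the pp-wave, $W(\partial_{y_i},\partial_u)$ is a non-zero constant times
\[
Z\longmapsto h_0(\partial_v,Z)\,E_i-h_0(E_i,Z)\,\partial_v ,
\]
where $E_i\in\rr^{n-2}$ is the $i$-th column of the trace-free $y$-Hessian of $F$. At the given point some $E_i$ is non-zero. The corresponding map is nilpotent, so it annihilates $X$, and its kernel lies in $\partial_v^\bot$. Being lightlike, $X$ lies in $\rr\partial_v$.
\end{proof}

\begin{example}[Local metrics everywhere, but no invariant plane]
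On the simply connected manifold $M=\{u+v<2\}$ let
\[
h=h_0+F(u-2,y)\,du^2+F(v-2,y)\,dv^2 .
\]
The convex sets $M\cap\{v<1\}$ and $M\cap\{u<1\}$ cover $M$. On them $h$ is a pp-wave with parallel vector field $\partial_v$ and $\partial_u$, respectively. Suppose that $\cH$ is a parallel isotropic plane bundle on $M$. By Theorem \ref{hard}, Lemma \ref{unique} and Remark \ref{glue}, it agrees with $\cH^h_{\rr\partial_v}$ somewhere in the first set. Both bundles are parallel there, so they agree on all of it. Likewise $\cH=\cH^h_{\rr\partial_u}$ on the second set. This is impossible on the overlap.
\end{example}

\begin{example}[An invariant plane, but no metric near one point]
Let $M=\{|v|<\frac14\}$ and $q=2uv+|y|^2$. Where $q\ne0$, use the inverted coordinates $(u',v',y')=(u,v,y)/q$ and define
\[
h=h_0+q^2F(u',y')\,du'^2=q^2\big(2\,du'dv'+|dy'|^2+F(u',y')\,du'^2\big).
\]
On the support of $F(u',y')$ we have $|u|\le|q|$, hence $|q|\le\frac12|q|+|y|^2$, hence $e^{-|y'|^2}\le e^{-1/(2|q|)}$. So $h$ extends to a smooth Lorentzian metric on $M$ which agrees with $h_0$ to infinite order along $\{q=0\}$.

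The operator $\mathbb D\s=\big(\s,\grad\s,-\frac1n(\trace\nabla\grad\s+\s\trace P)\big)$ is conformally invariant if $\s$ is rescaled like the first component in (\ref{change}), see \cite{BEG}. Let $\cH$ be spanned by $\mathbb Dq$ and $\mathbb Du$, computed with $h$. Where $q=0$ these tractors are $(0,\grad q,-2)$ and $(u,\partial_v,0)$, so they are independent. Where $q\neq0$ their components with respect to the pp-wave $q^{-2}h$ are $\pm(1,0,0)$ and $\pm(u',\partial_{v'},0)$. By Proposition \ref{easy} and continuity, $\cH$ is a parallel isotropic plane bundle on all of $M$.

Suppose that near the origin some metric in $[h]$ has a recurrent lightlike vector field $X$ and totally isotropic Ricci tensor. For $|a|<1$ consider the curve $\gamma_a(t)$ given by $u=at^2$, $v=0$, $y=(t,0,\dots,0)$. For small $t\ne0$ we have $u'=a$ and $y'\neq0$. By Lemma \ref{unique}, $X^\flat$ is then proportional to
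\[
q\,du'=du-2a^2t^2\,dv-2at\,dy_1 .
\]
Hence $f=X^\flat(\partial_{y_1})/X^\flat(\partial_u)$ is smooth near the origin and satisfies $f(\gamma_a(t))=-2at$. But all the curves $\gamma_a$ have the same velocity at $t=0$, so the derivative of $f\circ\gamma_a$ there cannot depend on $a$. This is a contradiction.
\end{example}

\end{document}
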